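\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\T}{\mathscr{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\spc}{\mathcal{S}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
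\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{Poincar\'e duality in families of $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57P10, 55R05, 18N60}
\keywords{Poincar\'e pairs, fibration theorem, twisted ambidexterity, smooth and proper functors}

\begin{document}

\begin{abstract}
Bianchi, Hilman, Kirstein and Kremer proved a fibration theorem for Poincar\'e pairs of $\infty$-categories. It applies to fibrations with invertible transport functors over a tame and twisted ambidextrous base. We prove the theorem over every $\infty$-topos, without tameness, and for a larger class of functors which contains all cocartesian fibrations with final transport. Duality descends from the total category to the fibres with no finiteness assumption on the base. We also determine exactly which functors preserve Poincar\'e duality under every basechange. For arbitrary bicartesian fibrations, duality ascends to the total category and descends to the base, but we show that it need not descend to the fibres. It does so over ads and over diagrams of spaces on combinatorial manifolds.
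\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a fibration of connected finitely dominated spaces, the total space satisfies Poincar\'e duality exactly when the base and the fibre do \cite{Got,Kle}. Klein, Qin and Su extended this theorem to pairs \cite[Thm.~G]{KQS}. Bianchi, Hilman, Kirstein and Kremer then defined Poincar\'e duality for pairs of $\infty$-categories and proved a fibration theorem for them \cite[Thm.~6.4.3]{BHKK}, which covers all of Wall's ads.

A functor of $\infty$-categories, unlike a map of spaces, can have fibres which change along the arrows of the base. The theorem of \cite{BHKK} excludes this by hypothesis. In this article we determine how much change Poincar\'e duality tolerates. The method also removes several other hypotheses.

\subsection{Motivation}
The fibration theorem of \cite{BHKK} has four restrictions which we address.
\begin{enumerate}
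\item The functor is a \emph{special} bicartesian fibration, so its transport functors are equivalences. This rules out families of triangulations related by subdivision, the kind of family used to model PL bundles combinatorially \cite{Mne}.
\item The ambient $\infty$-topos is that of spaces, although the foundations of \cite{BHKK} are set up over any $\infty$-topos. The obstacle is explained in \cite[Rmk.~6.0.1]{BHKK}. Equivariant pairs and ads are therefore not covered.
\item The base is \emph{tame}, meaning that its interior is final in it. Poincar\'e pairs need not be tame (Example~\ref{ex:tests}).
\item The base is twisted ambidextrous. This finiteness condition is imposed even when the conclusion concerns only the fibres, and it fails for bases such as $\mathbb{R}P^\infty$.
\end{enumerate}

\subsection{Summary of the results}
Fix an $\infty$-topos $\T$ and a levelwise stable presentably symmetric monoidal $\T$-category $\C$ of coefficients. All categories are $\T$-categories. A \emph{pair} $(\X,\partial\X)$ is a category with a left closed full subcategory. Evaluating its relative cohomology functor $(\X,\partial\X)_*$ on representable presheaves gives a system $\omega_{\X,\partial\X}\colon\X\to\C$. The pair is \emph{twisted ambidextrous} if the limit functors $\X_*$ and $\partial\X_*$ are $\C$-linear and preserve colimits. It is \emph{Poincar\'e} if, in addition, $\omega_{\X,\partial\X}$ is invertible.

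A \emph{family} is a pair $(\E,\partial_v\E)$ with a functor $p\colon\E\to\B$. Its fibres are pairs $(\E_b,\partial\E_b)$. Given a pair $(\B,\partial\B)$, the \emph{total pair} is $(\E,\partial\E)$, where $\partial\E=\partial_v\E\cup p^{-1}(\partial\B)$.

\begin{alphThm}[Full version in Theorem~\ref{thm:fibration}]\label{thm:A}
Let $(\B,\partial\B)$ be any pair. Consider a cocartesian family over $\B$ with twisted ambidextrous fibres, whose transport functors $\E_b\to\E_c$ and $\partial\E_b\to\partial\E_c$ are final.
\begin{enumerate}
\item There is a system $\omega_p\colon\E\to\C$ restricting to $\omega_{\E_b,\partial\E_b}$ on each fibre. If either the base or the total pair is twisted ambidextrous, then
\[\omega_{\E,\partial\E}\simeq\omega_p\otimes p^*\omega_{\B,\partial\B}.\]
\item If the base and the fibres are Poincar\'e, so is the total pair.
\item If the total pair is Poincar\'e, so are the fibres. If moreover $p$ is essentially surjective, then $\omega_{\B,\partial\B}$ is invertible, so the base is Poincar\'e as soon as it is twisted ambidextrous.
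\end{enumerate}
\end{alphThm}

The theorem of \cite{BHKK} is the case in which all four restrictions above are in force. Our proof does not need $p$ to be a fibration. It uses two conditions on the correspondences between fibres, which we call \emph{regularity} (Definitions~\ref{def:regular} and~\ref{def:families}). The next result shows that regularity is the weakest possible hypothesis that is stable under basechange.

\begin{alphThm}[Full version in Theorem~\ref{thm:universal}]\label{thm:B}
For an arbitrary functor $p\colon\E\to\B$, the following are equivalent.
\begin{enumerate}
\item The family $(\E,\emptyset)\to\B$ is regular and $\omega_p$ is invertible.
\item For every Poincar\'e pair $(\A,\partial\A)$ with a functor to $\B$, defined over any slice of $\T$, the pair $(\A\times_\B\E,\partial\A\times_\B\E)$ is Poincar\'e.
\item Condition (2) holds for three finite pairs: a point, an interval and a circle.
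\end{enumerate}
\end{alphThm}

One would also like to know whether the word ``special'' can simply be deleted from the theorem of \cite{BHKK}. Two of its three assertions survive.

\begin{alphThm}[Full version in Theorem~\ref{thm:bicart} and Example~\ref{ex:counter}]\label{thm:C}
Consider an essentially surjective bicartesian family with twisted ambidextrous base and fibres.
\begin{enumerate}
\item The base and the fibres are Poincar\'e if and only if the total pair is Poincar\'e and the family is regular.
\item If the total pair is Poincar\'e, so is the base.
\end{enumerate}
For $\T=\spc$ and $\C\neq0$ there is such a family, with empty boundaries, whose base and total category are Poincar\'e and none of whose fibres is Poincar\'e.
\end{alphThm}

This failure does not occur over the bases that arise in geometric topology.

\begin{alphThm}[Full version in Theorem~\ref{thm:fibres} and Corollary~\ref{cor:manifolds}]\label{thm:D}
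Let $\T=\spc$. Let $(\B,\partial\B)$ be the unstraightening of an ad of compact spaces, or of any diagram of compact spaces on a combinatorial manifold. For every essentially surjective bicartesian family over $\B$ with twisted ambidextrous fibres, the total pair is Poincar\'e if and only if the base and the fibres are.
\end{alphThm}

Theorem~\ref{thm:D} follows from a criterion for bases which admit a conservative functor to $\mathbb N$. With field coefficients the criterion is necessary and sufficient. We do not classify such bases for general coefficients.

\subsection{Historical remarks}
The fibration theorem for spaces was announced by Quinn and proved by Gottlieb \cite{Got}. Klein \cite{Kle} deduced it from a product formula for dualising spectra, and we follow that plan. The description of $\omega$ as the cohomology of representables is also his. Twisted ambidexterity is due to Cnossen \cite{Cno}. An equivariant fibration theorem for spaces without boundary, over a twisted ambidextrous base, is \cite[Thm.~4.3.12]{HKK}. From \cite{BHKK} we take the definitions, the Morita theory, and the idea of computing the cohomology of the total pair in two stages.

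Descent to the fibre over an infinite base has precedents in particular settings. The earliest is Browder's duality for finite $H$-spaces \cite{Bro}. F\'elix and Halperin prove a rational product formula for fibrations with nilpotent monodromy \cite[Thm.~3]{FH}. Margolis treats almost normal subgroups of Poincar\'e duality groups \cite[Thm.~7.3]{Marg}. Smooth and proper functors, which we use in \S\ref{sec:bicart}, are due to Grothendieck \cite{Mal}. Their formulation one arrow at a time follows Ayala and Francis \cite[\S3]{AF}, although we do not require exponentiability.

\subsection{Overview}
In \S\ref{sec:prelim} we encode pairs by presheaves called weights. Part~1 proves the product formula for regular weights. In Part~2, \S\ref{sec:fibration} proves Theorems~\ref{thm:A} and~\ref{thm:B}, and \S\ref{sec:bicart} proves Theorems~\ref{thm:C} and~\ref{thm:D}. The arguments never pass to a topos of presheaves on the base, which is why they work for every $\T$.

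\section{Preliminaries}\label{sec:prelim}
This section lists the results we quote and proves a few elementary lemmas.

\subsection{Recollections on parametrised category theory}
We use the internal category theory of \cite{Mar1,Mar2,MW1,MW2}, as summarised in \cite[\S2.1]{BHKK}, and omit the prefix ``$\T$-''. An object or arrow of $\X$ means one of $\X(\tau)$ for some $\tau\in\T$. After choosing it we tacitly pass to $\T_{/\tau}$. All our constructions commute with this basechange, and a natural transformation is invertible if it is invertible at every object. A functor is essentially surjective if it induces an effective epimorphism on cores. For $\T=\spc$ it suffices to consider ordinary objects and arrows, because the conditions we impose are local (cf.\ \cite[Lem.~3.1.9]{BHKK}).

Write $\PP(\X)$ for the category of $\C$-valued presheaves on $\X$, with the pointwise tensor product, and $\X_!,\X_*\colon\PP(\X)\to\C$ for the colimit and the limit. For a groupoid $K$ put $\one[K]=\colim_K\one$. The Yoneda functor is $y(x)=x_!\one=\one[\Map(-,x)]$. \emph{Linear} means $\C$-linear and colimit preserving. We write $r\colon\X\to|\X|$ for the realisation, so that $r^*$ is fully faithful. A functor on $\X$ or $\X^{\mathrm{op}}$ is \emph{groupoidal}, or a \emph{local system}, if it is pulled back from $|\X|$. We use the following facts.

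\begin{enumerate}
\item[(P1)] Restriction along $y$ identifies linear functors out of $\PP(\X)$ with functors out of $\X$. We call $\omega_F=Fy$ the classifying system of $F$. For $k\colon\Y\to\X$, the adjunction $k_!\dashv k^*$ is linear and $k_!y\simeq yk$. Moreover $\omega_{Fk_!}\simeq k^*\omega_F$ and $\omega_{Gk^*}\simeq k_!\omega_G$ \cite[Prop.~3.1.1, Lem.~3.1.3]{BHKK}.
\item[(P2)] The right adjoint of a linear functor is lax $\C$-linear, as are the unit and the counit \cite[App.~D]{BHKK}.
\item[(P3)] Let $i\colon\partial\X\to\X$ be left closed with complement $j\colon\mathring\X\to\X$. On presheaves, $i_!$ and $j_*$ are the fully faithful extensions by zero. They are linear, and $i_!i^*\to\id\to j_*j^*$ is a cofibre sequence \cite[Constr.~4.1.11, Obs.~4.2.6]{BHKK}.
\item[(P4)] If $k$ is final, then $k_!\one\simeq\one$ for presheaves. If $k$ is initial, the same holds for covariant functors. In both cases $|k|$ is an equivalence. Right adjoints are final and left adjoints are initial \cite{Mar1,MW1}.
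\item[(P5)] A functor $\X\to\C$ is $\otimes$-invertible if and only if it is groupoidal with invertible values \cite[Prop.~4.7.2]{BHKK}. If $\X_*$ is linear, then $\X_*\one$ is dualisable \cite[Cor.~4.7.3]{BHKK}.
\end{enumerate}

\begin{lem}\label{lem:local}
\begin{enumerate}
\item For $k\colon\Y\to\X$ and a local system $\zeta\in\PP(\X)$, the map $k_!(k^*\zeta\otimes\xi)\to\zeta\otimes k_!\xi$ is an equivalence for all $\xi\in\PP(\Y)$. The same holds for covariant functors.
\item A linear functor $F\colon\PP(\X)\to\C$ has groupoidal classifying system if and only if it inverts every map inverted by $r_!$. Equivalently, $F$ vanishes on the kernel of $r_!$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) we may take $\xi=x_!\one$, by linearity. Applying two-out-of-three to $x$ and $kx$ reduces us to a functor $x\colon *\to\X$. The value of the map at $x'$ is then the colimit, over $\phi\in\Map(x',x)$, of the equivalences $\zeta(\phi)$.

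For (2), if $\omega_F$ is groupoidal then $F$ factors through $r_!$ by (P1). Conversely, $r_!$ inverts the unit $\id\to r^*r_!$. If $F$ does too, then $Fy\simeq Fr^*r_!y\simeq Fr^*yr$.
\end{proof}

\begin{lem}\label{lem:invertible}
\begin{enumerate}
\item If $\Lambda$ and $\Lambda\oplus N$ are invertible in a stably symmetric monoidal $\infty$-category, then $N\simeq0$.
\item If $K$ is a groupoid and $\one[K]$ is invertible, then the augmentation $\epsilon\colon\one[K]\to\one$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) we may assume $\Lambda\oplus N=\one$. The projection onto $N$ is an endomorphism of $\one$ which acts as zero on $\Lambda$. As $\Lambda$ is invertible, it vanishes. For (2), the diagonal of $K$ gives a section of $\epsilon\otimes\one[K]$. By (1) this map is an equivalence, and hence so is $\epsilon$.
\end{proof}

\subsection{Weights and pairs}

\begin{defn}
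A \emph{weight} on $\X$ is a presheaf $w\in\PP(\X)$. We write $\hom(w,-)$ for the right adjoint of $-\otimes w\colon\C\to\PP(\X)$, and put $\omega_w=\hom(w,y(-))$. Following \cite{BS}, we call $w$ \emph{atomic} if the lax linear functor $\hom(w,-)$ is linear. We call it \emph{Poincar\'e} if it is atomic and $\omega_w$ is invertible. The weight of a pair is
\[w_{\X,\partial\X}=j_*\one\simeq\cofib(i_!\one\to\one).\]
\end{defn}

Atomic weights are closed under fibres, cofibres and retracts. We have $\hom(w_{\X,\partial\X},-)=(\X,\partial\X)_*$ and $\hom(i_!\one,-)=\partial\X_*i^*$. Since $i^*i_!\simeq\id$, a pair is twisted ambidextrous exactly when $\one$ and $w_{\X,\partial\X}$ are atomic. It is Poincar\'e exactly when $\one$ is atomic and $w_{\X,\partial\X}$ is Poincar\'e. Note that $\omega_{\X,\partial\X}$ is defined for every pair.

A \emph{map of pairs} $k\colon(\Y,\partial\Y)\to(\X,\partial\X)$ is a functor with $k^{-1}(\partial\X)=\partial\Y$. It satisfies $k^*w_{\X,\partial\X}\simeq w_{\Y,\partial\Y}$.

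\begin{lem}\label{lem:pairs}
Let $w=w_{\X,\partial\X}$.
\begin{enumerate}
\item If $w$ is atomic, then $\hom(w,w)$ is dualisable.
\item Let $k\colon(\Y,\partial\Y)\to(\X,\partial\X)$ be a map of pairs. If $k$ and $\partial k\colon\partial\Y\to\partial\X$ are final, the counit $k_!k^*w\to w$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
Since $j^*w\simeq\one$, the functor $\mathring\X_*\simeq\hom(w,j_*-)$ is linear. Thus $\hom(w,w)\simeq\mathring\X_*\one$ is dualisable by (P5). In (2), the counit is an equivalence at $\one$ by (P4). At $i_!\one$ it is $i_!$ of the equivalence $(\partial k)_!\one\to\one$. Now take cofibres.
\end{proof}

\begin{example}\label{ex:tests}
The \emph{interval} is $\J=(0\to1\leftarrow0')$ with $\partial\J=\{0,0'\}$. The \emph{circle} is $\cO=(0\rightrightarrows1)$ with empty boundary. Both are finite, hence twisted ambidextrous \cite[Lem.~4.2.15]{BHKK}. We have
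\[(\J,\partial\J)_*\eta\simeq\fib\big(\eta(1)\to\eta(0)\oplus\eta(0')\big),\qquad \cO_*\eta\simeq\fib\big(\eta(1)\to\eta(0)\big),\]
where the last map is the difference of the two structure maps. On representables these functors take the value $\Omega\one$, and they invert the maps induced by the arrows of $\J$ and $\cO$. So both pairs are Poincar\'e.

Adjoin to $\J$ an element $x>0$, incomparable with $1$ and $0'$, and place it in the boundary. The formula for relative cohomology is unchanged, and the new pair is Poincar\'e. It is not tame, since there is no arrow from $x$ to the interior.
\end{example}

\part{Foundations}
\section{Regular weights}\label{sec:regular}
Throughout this section $p\colon\E\to\B$ is an arbitrary functor and $w$ is a weight on $\E$. We study the linear functor
\[L=w\otimes p^*(-)\colon\PP(\B)\longrightarrow\PP(\E)\]
and its right adjoint $R$. For a weight $u$ on $\B$ we have $\hom(Lu,-)\simeq\hom(u,R-)$ as lax linear functors. Computing $\omega_{Lu}$ therefore comes down to computing $R$ on representables. We do this in \S\ref{subsec:product}, after showing in \S\ref{subsec:transport} that, for regular $w$, the functor $R$ commutes with both restriction to and induction from the fibres.

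\subsection{Transport and basechange}\label{subsec:transport}
For $g\colon\A\to\B$ let $\E_g=\A\times_\B\E$, with projections $p_g\colon\E_g\to\A$ and $\iota_g\colon\E_g\to\E$. Put $w_g=\iota_g^*w$, and let $L_g\dashv R_g$ be the associated adjunction. This notation applies in particular to objects $b\colon*\to\B$, where $R_b=\hom(w_b,-)$, and to arrows $f\colon[1]\to\B$. The equivalence $L_gg^*\simeq\iota_g^*L$ has mates
\[\alpha_g\colon\iota_{g!}L_g\to Lg_!,\qquad\gamma_g\colon g^*R\to R_g\iota_g^*.\]
They correspond under passage to right adjoints, so one is invertible if and only if the other is. In that case $\alpha_g^{-1}$ and $\gamma_g^{-1}$ have a common mate
\[\beta_g\colon g_!R_g\to R\iota_{g!}.\]
All three transformations are lax linear by (P2). By the pasting law for mates, they are compatible with composition in $g$.

\begin{constr}
For an arrow $f\colon b\to c$, let $\iota_0\colon\E_b\to\E_f$ and $\iota_1\colon\E_c\to\E_f$ be the fibre inclusions. \emph{Transport along $f$} is the linear functor
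\[T_f=\iota_0^*\iota_{1!}\colon\PP(\E_c)\to\PP(\E_b).\]
Restricting the counit $\iota_{1!}w_c\to w_f$ along $\iota_0$ gives a map $a_f\colon T_fw_c\to w_b$. When $a_f$ is invertible we obtain
\[\theta_f\colon R_c=\hom(w_c,-)\longrightarrow\hom(T_fw_c,T_f-)\simeq R_bT_f.\]
\end{constr}

\begin{defn}\label{def:regular}
The weight $w$ is \emph{parallel} if every $a_f$ is an equivalence. It is \emph{regular} if, in addition, every $w_b$ is atomic and every $\theta_f$ is an equivalence.
\end{defn}

Both conditions refer to one arrow at a time, so they pass from $w$ to every $w_g$.

\begin{lem}\label{lem:decomposition}
For objects $b,c$ of $\B$ there are equivalences
\[\iota_b^*\iota_{c!}\simeq\colim_{f\in\Map(b,c)}T_f,\qquad b^*c_!\simeq\colim_{f\in\Map(b,c)}\id_\C.\]
They identify $\iota_b^*\alpha_c$ with the colimit of the maps $T_fL_c\to L_b$ given by $a_f$.
\end{lem}
\begin{proof}
The unit of $\iota_{f!}\dashv\iota_f^*$ gives a map $\iota_{1!}\to\iota_f^*\iota_{c!}$, and hence a map $T_f\to\iota_b^*\iota_{c!}$. Take for $f$ the tautological arrow over $\T_{/\Map(b,c)}$. By adjunction we get a map of linear functors $\colim_fT_f\to\iota_b^*\iota_{c!}$. Applied to $y(e)$ and evaluated at $e'$, it becomes
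\[\colim_f\one[\Map_{\E_f}(e',e)]\longrightarrow\one[\Map_\E(e',e)].\]
This is an equivalence, because $\Map_{\E_f}(e',e)$ is the fibre over $f$ of $\Map_\E(e',e)\to\Map(b,c)$. The second equivalence is the case $p=\id$.

For the last claim, write $1$ for the terminal object of $[1]$ and consider the composites
\[\iota_{1!}L_c\xrightarrow{\alpha_1}L_f1_!\to L_ff^*c_!,\qquad \iota_{1!}L_c\to\iota_f^*\iota_{c!}L_c\xrightarrow{\alpha_c}\iota_f^*Lc_!\simeq L_ff^*c_!.\]
They agree, since both are adjoint to the map $L_c\to L_cc^*c_!$ induced by the unit. The restriction of $\alpha_1$ along $\iota_0$ is given by $a_f$. Restricting along $\iota_0$ and passing to the colimit proves the claim.
\end{proof}

\begin{prop}\label{prop:basechange}
Let $w$ be parallel.
\begin{enumerate}
\item For every $g$, the maps $\alpha_g$ and $\gamma_g$ are equivalences.
\end{enumerate}
Suppose also that every $w_b$ is atomic.
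\begin{enumerate}
\setcounter{enumi}{1}
\item The functor $R$ is linear, and the projection map $R\xi\otimes\eta\to R(\xi\otimes p^*\eta)$ is an equivalence for all $\xi\in\PP(\E)$ and $\eta\in\PP(\B)$.
\item For $\xi\in\PP(\E_c)$, the value of $\beta_c(\xi)$ at $b$ is the colimit, over $f\in\Map(b,c)$, of the maps $\theta_f(\xi)\colon R_c\xi\to R_bT_f\xi$.
\end{enumerate}
\end{prop}
\begin{proof}
The functors $\iota_b^*$ are jointly conservative, so Lemma~\ref{lem:decomposition} gives (1) when $g$ is an object. Now let $g$ be arbitrary and let $a$ be an object of $\A$. The pasting law and the case of objects, applied to $w$ and to $w_g$, show that $a^*\gamma_g$ is an equivalence. This proves (1).

By (1), $b^*R\simeq R_b\iota_b^*$ preserves colimits for all $b$, so $R$ does. Under $\gamma_b$, the value at $b$ of the projection map is the linear structure map of $R_b$, which is invertible. Taking $\eta$ constant shows that $R$ is linear.

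For (3), the map $\gamma_b\circ b^*\beta_c$ is adjoint to the composite
\[L_bb^*c_!R_c\simeq\iota_b^*\iota_{c!}L_cR_c\longrightarrow\iota_b^*\iota_{c!}\]
of $\iota_b^*\alpha_c^{-1}$ and the counit. By Lemma~\ref{lem:decomposition}, this is the colimit of the maps $L_bR_c\simeq T_fL_cR_c\to T_f$. These are adjoint to the $\theta_f$, and $R_b$ preserves colimits.
\end{proof}

\begin{obs}\label{obs:arrow}
Apply (3) to $w_f$. The source of $\beta_1(\xi)$ is the constant presheaf on $[1]$ with value $R_c\xi$, and $\beta_1(\xi)$ is an equivalence at $1$. Thus the presheaf $R_f\iota_{1!}\xi$, viewed as an arrow of $\C$, is $\theta_f(\xi)$.
\end{obs}

\begin{defn}
The \emph{relative classifying system} of a regular weight is
\[\omega_p=\B_!\circ R\circ y\colon\E\to\C.\]
\end{defn}

\begin{cor}\label{cor:beta}
If $w$ is regular, then every $\beta_g$ is an equivalence and $\iota_g^*\omega_p\simeq\omega_{p_g}$. In particular $\omega_p|_{\E_b}\simeq\omega_{w_b}$.
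\end{cor}
\begin{proof}
When $g$ is an object, $\beta_g$ is an equivalence by Proposition~\ref{prop:basechange}(3). For general $g$, the pasting law shows that $\beta_g$ is an equivalence on presheaves induced from fibres of $p_g$. These include the representables, which suffices by linearity. Finally,
\[\omega_{p_g}\simeq\B_!g_!R_gy\simeq\B_!R\iota_{g!}y\simeq\iota_g^*\omega_p.\qedhere\]
\end{proof}

\subsection{The product formula}\label{subsec:product}

\begin{thm}\label{thm:product}
Let $w$ be regular and let $u$ be a weight on $\B$. There is an equivalence $\omega_{Lu}\simeq\omega_p\otimes p^*\omega_u$ in each of the following cases:
\begin{enumerate}
\item $u$ is atomic, in which case $Lu$ is atomic too;
\item $Lu$ is atomic, and $\hom(w_b,w_b)$ is dualisable for every $b$.
\end{enumerate}
\end{thm}

Corollary~\ref{cor:beta} already identifies $Ry(e)$ for each object $e$. The next lemma makes this identification natural along all arrows of $\E$.

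\begin{lem}\label{lem:rho}
If $w$ is regular, there is an equivalence $Ry\simeq\omega_p\otimes yp$ of functors $\E\to\PP(\B)$.
\end{lem}
\begin{proof}
The graph of the map $\Map_\E(-,e)\to\Map_\B(p-,pe)$ induces $\delta_e\colon y(e)\to y(e)\otimes p^*y(pe)$, naturally in $e$. Define a natural transformation
\[\rho_e\colon Ry(e)\xrightarrow{R\delta_e}R\big(y(e)\otimes p^*y(pe)\big)\xleftarrow{\simeq}Ry(e)\otimes y(pe)\longrightarrow\omega_p(e)\otimes y(pe),\]
using the projection formula and then the unit $\id\to\B^*\B_!$. We check that each $\rho_e$ is invertible.

Put $b=pe$. Let $y_b(e)$ be the presheaf on $\E_b$ represented by $e$, and put $M=R_by_b(e)$. By Corollary~\ref{cor:beta}, the map $\beta=\beta_b(y_b(e))$ is an equivalence
\[M\otimes y(b)=b_!M\longrightarrow Ry(e).\]
Its adjoint $\beta'\colon M\to b^*Ry(e)\simeq R_b\iota_b^*y(e)$ is $R_b$ applied to the unit $\nu\colon y_b(e)\to\iota_b^*y(e)$. Let $\sigma\colon\one\to b^*y(b)$ pick out $\id_b$. The Yoneda lemma gives $\iota_b^*\delta_e\circ\nu\simeq\nu\otimes\sigma$, since both maps send $\id_e$ to $(\id_e,\id_b)$. At $b$, the projection map is the linear structure map of $R_b$. By the naturality of that map,
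\[b^*\rho_e\circ\beta'\simeq\kappa\otimes\sigma,\qquad\text{where }\kappa\colon M\xrightarrow{\beta'}b^*Ry(e)\to\B_!Ry(e).\]
Passing to adjoints yields $\rho_e\circ\beta\simeq\kappa\otimes y(b)$. Under $\B_!b_!\simeq\id$ we have $\kappa=\B_!\beta$. Thus $\kappa$, and with it $\rho_e$, is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
The lax linear structure of $\hom(u,-)$ and Lemma~\ref{lem:rho} give a natural map
\begin{equation}\label{eq:product}
\omega_p\otimes p^*\omega_u\longrightarrow\hom(u,\omega_p\otimes yp)\simeq\hom(u,Ry)\simeq\omega_{Lu}.
\end{equation}
In case (1) it is an equivalence, and $\hom(Lu,-)\simeq\hom(u,R-)$ is linear.

In case (2), fix $b$ and consider the lax linear functor $G=\hom(u,b_!-)\colon\C\to\C$. Write $\ell_{M,N}\colon M\otimes GN\to G(M\otimes N)$ for its structure maps. At $e\in\E_b$, the map \eqref{eq:product} is $\ell_{M,\one}$ for $M=R_by_b(e)$.

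The equivalence $\beta_b$ identifies $GR_b$ with $\hom(Lu,\iota_{b!}-)$ as a lax linear functor, so $GR_b$ is linear. Put $A=R_bw_b=\hom(w_b,w_b)$. The composite
\[M\otimes GA\xrightarrow{\ell_{M,A}}G(M\otimes A)\xrightarrow{\simeq}GR_b(M\otimes w_b)\]
is a structure map of $GR_b$. Hence $\ell_{M,A}$ is an equivalence. The map $\ell_{A,\one}$ is an equivalence because $A$ is dualisable: its source and target both identify with $\hom(A^\vee\otimes u,y(b))$. Therefore
\[\ell_{M\otimes A,\one}\simeq\ell_{M,A}\circ(M\otimes\ell_{A,\one})\]
is an equivalence. Since $M$ lies in the image of $R_b$, a triangle identity makes it a retract of $R_bL_bM\simeq M\otimes A$. So $\ell_{M,\one}$ is a retract of an equivalence.
\end{proof}

\subsection{Invertibility of the relative classifying system}
If every $w_b$ is Poincar\'e, then $\omega_p$ has invertible values. It remains to control $\omega_p$ along arrows between different fibres.

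\begin{prop}\label{prop:horizontal}
Let $w$ be regular, with every $w_b$ Poincar\'e. Suppose that $|\E_b|\to|\E_f|$ is an equivalence for every arrow $f\colon b\to c$. Then $\omega_p$ is invertible.
\end{prop}
\begin{proof}
Every arrow of $\E$ lifts to some $\E_f$. By (P5) and Corollary~\ref{cor:beta}, it suffices to show that $\omega_{p_f}$ is groupoidal. The colimit of a presheaf on $[1]$ is its value at $0$. Hence $\omega_{p_f}$ classifies $R_b\iota_0^*$, and $\omega_{p_f}\simeq\iota_{0!}\omega_{w_b}$ by (P1).

By hypothesis $\omega_{w_b}\simeq\iota_0^*\lambda$ for an invertible system $\lambda$ on $\E_f$. Lemma~\ref{lem:local}(1) gives $\omega_{p_f}\simeq\lambda\otimes\iota_{0!}\one$, so the values of $\iota_{0!}\one$ are invertible. By the pointwise formula for Kan extensions, each value of the map $\iota_{0!}\one\to\one$ is an augmentation $\one[K]\to\one$. Lemma~\ref{lem:invertible}(2) shows that this map is an equivalence. Thus $\omega_{p_f}\simeq\lambda$.
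\end{proof}

\part{Applications}
\section{The fibration theorem}\label{sec:fibration}
We now apply \S\ref{sec:regular} to a family $p\colon(\E,\partial_v\E)\to\B$ and a pair $(\B,\partial\B)$. Unless stated otherwise, $w=w_{\E,\partial_v\E}$ and $u=w_{\B,\partial\B}$. Then $w_b$ is the weight of the fibre $(\E_b,\partial\E_b)$. The presheaf $Lu=w\otimes p^*u$ vanishes on $\partial\E$ and restricts to $\one$ on its complement, so it is the weight of the total pair. We write $\partial\E_f$ for the preimage of $\partial_v\E$ in $\E_f$.

\subsection{Regular families}

\begin{defn}\label{def:families}
A family is
\begin{itemize}
\item \emph{regular} if its fibres are twisted ambidextrous, $\one$ is parallel and $w$ is regular;
\item \emph{cocartesian} if $\E$ and $\partial_v\E$ are cocartesian over $\B$ and the inclusion preserves cocartesian arrows, and \emph{bicartesian} if the dual conditions hold as well;
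\item \emph{proper} if $\E_c\to\E_f$ and $\partial\E_c\to\partial\E_f$ are final for every $f\colon b\to c$;
\item \emph{smooth} if $\E_b\to\E_f$ and $\partial\E_b\to\partial\E_f$ are initial for every $f\colon b\to c$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:examples}
\begin{enumerate}
\item In a proper family, $\one$ and $w$ are parallel.
\item Cocartesian families are proper, and bicartesian families are smooth and proper.
\item A family as in Theorem~\ref{thm:A} is regular, and each $|\E_b|\to|\E_f|$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from (P4) and Lemma~\ref{lem:pairs}(2), applied to $\iota_1$. In a cocartesian family, $\iota_1$ has a left adjoint $s$, and so does its restriction to the boundaries. With the dual statement and (P4), this gives (2).

The cocartesian transport $t=s\iota_0$ is a map of pairs. On presheaves $\iota_{1!}\simeq s^*$, so $T_f\simeq t^*$. The map $\theta_f$ is then induced by the counit $t_!t^*w_c\to w_c$. In (3), this counit is an equivalence by Lemma~\ref{lem:pairs}(2). Finally, $|s|$ and $|t|$ are equivalences, and hence so is $|\iota_0|$.
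\end{proof}

By Lemma~\ref{lem:examples}(3) and Corollary~\ref{cor:beta}, the following result contains Theorem~\ref{thm:A}.

\begin{thm}\label{thm:fibration}
Let $(\B,\partial\B)$ be any pair and let $p\colon(\E,\partial_v\E)\to\B$ be a regular family.
\begin{enumerate}
\item If the base is twisted ambidextrous, so is the total pair. Whenever the total pair is twisted ambidextrous, $\omega_{\E,\partial\E}\simeq\omega_p\otimes p^*\omega_{\B,\partial\B}$.
\item If the base is Poincar\'e and $\omega_p$ is invertible, the total pair is Poincar\'e. The system $\omega_p$ is invertible if the fibres are Poincar\'e and each $|\E_b|\to|\E_f|$ is an equivalence.
\item If the total pair is Poincar\'e, then $\omega_p$ is invertible and the fibres are Poincar\'e. If moreover $p$ is essentially surjective, then $\omega_{\B,\partial\B}$ is invertible.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition~\ref{prop:basechange}(2), applied to the weight $\one$, shows that $p_*$ is linear. If the base is twisted ambidextrous, then $\E_*\simeq\B_*p_*$ is linear and $Lu$ is atomic. So the total pair is twisted ambidextrous. The formula follows from Theorem~\ref{thm:product}(2) and Lemma~\ref{lem:pairs}(1). Part (2) follows from (1) and Proposition~\ref{prop:horizontal}.

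In (3), both factors of the invertible system $\omega_p\otimes p^*\omega_u$ are invertible. The fibres are then Poincar\'e by Corollary~\ref{cor:beta}. Suppose that $p$ is essentially surjective. Every object of $\B$ lifts to $\E$ locally in $\T$, so $\omega_u$ has invertible values.

It remains to show that $N=\cofib\omega_u(f)$ vanishes for each $f\colon b\to c$. Working locally, choose $e\in\E_b$ and put $\mathcal K=\E_c\times_{\E_f}(\E_f)_{e/}$. As $\one$ is parallel, $\mathcal K_!\one\simeq(T_f\one)(e)\simeq\one$. Every object of $\mathcal K$ provides a lift of $f$ to $\E$, and $p^*\omega_u$ inverts this lift. So the constant presheaf $\mathcal K^*N$ vanishes at every object. Hence $N\simeq N\otimes\mathcal K_!\one\simeq\mathcal K_!\mathcal K^*N\simeq0$.
\end{proof}

\begin{rmk}
The remaining hypotheses in (3) are needed already for spaces and coefficients in spectra. The fibration $\mathbb Z\to*\to S^1$ shows that a finiteness condition on the fibres is required. The empty family shows that surjectivity is required. The fibration $S^0\to*\to\mathbb RP^\infty$ shows that the base need not be twisted ambidextrous, although its system $\omega$ is invertible.
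\end{rmk}

\subsection{Ads in an $\infty$-topos}
An ad is a functor $X\colon[1]^n\to\T$. It is Poincar\'e if its unstraightening is, relative to the part lying over $[1]^n\setminus\{(1,\dots,1)\}$. The next result extends \cite[Cor.~6.5.5]{BHKK} to every $\T$, and in particular to $G$-spaces with coefficients in genuine $G$-spectra.

\begin{cor}\label{cor:ads}
Let $B\colon[1]^m\to\T$ be an ad with top object $\bar B$. Let $F\colon[1]^n\to\T_{/\bar B}$ be an ad of twisted ambidextrous objects of $\T_{/\bar B}$, and put $E(s,t)=B(s)\times_{\bar B}F(t)$.
\begin{enumerate}
\item If $B$ and $F$ are Poincar\'e, so is $E$.
\item If $E$ is Poincar\'e, so is $F$.
\item If $E$ is Poincar\'e, each $B(s)$ is twisted ambidextrous, and $F(1,\dots,1)\to\bar B$ is an effective epimorphism, then $B$ is Poincar\'e.
\end{enumerate}
\end{cor}
\begin{proof}
We have $\int E\simeq\int B\times_{\bar B}\int F$. The family $\int E\to\int B$ is pulled back from a groupoid, so it is cocartesian with invertible transport. Its fibres are basechanges of the pair $\int F$ over $\T_{/\bar B}$, and that pair is itself the fibre over $\bar B\to\int B$. The unstraightening of a diagram of twisted ambidextrous groupoids over a finite poset is twisted ambidextrous \cite[Lem.~5.0.1]{BHKK}. Now apply Theorem~\ref{thm:A}.
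\end{proof}

For $\T=\spc$ and $m=n=0$, part (2) shows that if a map from a Poincar\'e space to an arbitrary space has compact fibres, then these fibres are Poincar\'e. This holds for every $\C$.

\subsection{Necessity of regularity}

\begin{thm}\label{thm:universal}
Let $p\colon\E\to\B$ be any functor and let $w$ be any weight on $\E$. The following are equivalent.
\begin{enumerate}
\item The weight $w$ is regular and $\omega_p$ is invertible.
\item For every $g\colon\A\to\B$, defined over any slice of $\T$, the functor $L_g$ preserves Poincar\'e weights.
\item The weight $L_gw_{\A,\partial\A}$ is Poincar\'e for all such $g$ with $(\A,\partial\A)$ one of $(*,\emptyset)$, $(\J,\partial\J)$ and $(\cO,\emptyset)$.
\end{enumerate}
\end{thm}

Taking $w=\one$ gives (3)$\Rightarrow$(1) in Theorem~\ref{thm:B}. There, (1)$\Rightarrow$(2) follows from Theorem~\ref{thm:fibration}(2) and Corollary~\ref{cor:beta}, and (2)$\Rightarrow$(3) is Example~\ref{ex:tests}. The proof needs one lemma.

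\begin{lem}\label{lem:closed}
Let $i\colon\X_0\to\X$ be left closed with complement $j$, and let $v$ be a Poincar\'e weight on $\X$. Then $Q=\cofib(i^*j_!j^*v\to i^*v)$ is a Poincar\'e weight on $\X_0$.
\end{lem}
\begin{proof}
The cofibre of $j_!j^*v\to v$ is annihilated by $j^*$, so it is $i_!Q$. Since $j^*i_!\simeq0$, we obtain lax linear equivalences $\hom(Q,-)\simeq\hom(i_!Q,i_!-)\simeq\hom(v,i_!-)$. Thus $Q$ is atomic and $\omega_Q\simeq i^*\omega_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Corollary~\ref{cor:beta} and Theorem~\ref{thm:product}(1) give (1)$\Rightarrow$(2), and Example~\ref{ex:tests} gives (2)$\Rightarrow$(3). Assume (3). Testing with the point shows that every $w_b$ is Poincar\'e. Fix $f\colon b\to c$. Let $g\colon\J\to\B$ be the diagram $b\xrightarrow{f}c\xleftarrow{\id}c$, and let $h\colon\cO\to\B$ send both arrows to $f$. The weights $v=L_gw_{\J,\partial\J}$ on $\E_g$ and $w_h$ on $\E_h$ are Poincar\'e.

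\emph{The weight $w$ is parallel.} Apply Lemma~\ref{lem:closed} to $v$ and the part $\E_b\sqcup\E_c$ of $\E_g$ lying over $\partial\J$. Since $v$ vanishes there, the component of $Q$ on $\E_b$ is $\Sigma T_fw_c$. This weight is therefore Poincar\'e. Next apply the lemma to $w_h$ and the fibre over $0$. By Lemma~\ref{lem:decomposition}, the resulting Poincar\'e weight is
\[\cofib\big((a_f,a_f)\colon T_fw_c\oplus T_fw_c\to w_b\big)\simeq\Sigma T_fw_c\oplus\cofib(a_f).\]
So $\cofib(a_f)$ is atomic, and its classifying system vanishes by Lemma~\ref{lem:invertible}(1). Hence $\hom(\cofib(a_f),-)\simeq0$, and $a_f$ is an equivalence. As $f$ was arbitrary, Proposition~\ref{prop:basechange} now applies.

\emph{The weight $w$ is regular.} For $e\in\E_c$ let $\xi\in\PP(\E_g)$ be the cofibre of $y(0',e)\to y(1,e)$. It vanishes over $0'$, and it restricts to $\iota_{1!}y(e)$ on $\E_f\subset\E_g$. Since $\omega_v$ is groupoidal, $\hom(v,\xi)\simeq0$. On the other hand, Proposition~\ref{prop:basechange}(1), Observation~\ref{obs:arrow} and Example~\ref{ex:tests} give
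\[\hom(v,\xi)\simeq(\J,\partial\J)_*R_g\xi\simeq\fib\theta_f(y(e)).\]
So $\theta_f$ is a map of linear functors which is invertible on representables. It is therefore an equivalence.

\emph{The system $\omega_p$ is invertible.} By Theorem~\ref{thm:product}(1), $\iota_g^*\omega_p$ is a tensor factor of $\omega_v$, and so is invertible. As $f$ varies, every object and arrow of $\E$ lifts to some $\E_g$. We conclude by (P5).
\end{proof}

\section{Bicartesian families}\label{sec:bicart}
A bicartesian family need not be regular. We show that it is nevertheless regular on local systems, and that this suffices for two of the three assertions of the fibration theorem. We then examine the third. The positive results use only smoothness and properness, and we keep the notation of \S\ref{sec:fibration}.

\subsection{Ascent, and descent to the base}

\begin{thm}\label{thm:bicart}
Consider a smooth and proper family with twisted ambidextrous fibres over a twisted ambidextrous pair $(\B,\partial\B)$.
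\begin{enumerate}
\item If the fibres are Poincar\'e, the family is regular. If the base is also Poincar\'e, so is the total pair.
\item If the total pair is Poincar\'e and $p$ is essentially surjective, the base is Poincar\'e.
\item If the total pair is Poincar\'e, then the fibres are Poincar\'e if and only if the family is regular.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:smooth}
Consider a smooth and proper family with twisted ambidextrous fibres.
\begin{enumerate}
\item If $\zeta\in\PP(\E_c)$ is a local system, then $\beta_c(\zeta)$ is an equivalence, as is $\theta_f(\zeta)$ for every $f\colon b\to c$.
\item If $\omega_{w_b}$ is groupoidal, so is the classifying system of $R_bT_f$ for every $f\colon b\to c$.
\item If every $\omega_{w_b}$ is groupoidal, the family is regular.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), since $\iota_1$ is final, we can write $\zeta\simeq\iota_1^*\zeta'$ for a local system $\zeta'$ on $\E_f$. Lemma~\ref{lem:local}(1) gives $\iota_{1!}\zeta\simeq\zeta'\otimes\iota_{1!}\one\simeq\zeta'$. The functor $L_f$ sends $y(0)\to y(1)$ to the counit $\iota_{0!}w_b\to w_f$. So Observation~\ref{obs:arrow} identifies $\theta_f(\zeta)$ with the restriction map
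\[(\E_f,\partial\E_f)_*\zeta'\longrightarrow(\E_b,\partial\E_b)_*\iota_0^*\zeta'.\]
Limits of local systems can be computed on realisations. By smoothness, $|\E_b|\simeq|\E_f|$ and $|\partial\E_b|\simeq|\partial\E_f|$, so this map is an equivalence. The claim about $\beta_c$ follows from Proposition~\ref{prop:basechange}(3).

For (2), write $\omega_{w_b}\simeq\iota_0^*\lambda$ for a local system $\lambda\colon\E_f\to\C$. By (P1), the functor $R_b\iota_0^*\iota_{1!}$ is classified by $\iota_1^*\iota_{0!}\omega_{w_b}\simeq\iota_1^*(\lambda\otimes\iota_{0!}\one)$. This is $\iota_1^*\lambda$, because $\iota_0$ is initial.

In (3), both $R_c$ and $R_bT_f$ invert the unit $\xi\to r^*r_!\xi$, by (2) and Lemma~\ref{lem:local}(2). Hence $\theta_f(\xi)\simeq\theta_f(r^*r_!\xi)$, which is an equivalence by (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bicart}]
Parts (1) and (3) follow from Lemma~\ref{lem:smooth}(3) and Theorem~\ref{thm:fibration}. For (2), fix $f\colon b\to c$. We must show that the object $\omega_u(b)$ is invertible and that the map $\omega_u(f)$ is an equivalence. Working locally, choose $e\in\E_b$.

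Let $r\colon\E_f\to|\E_f|$ be the realisation, put $\zeta=r^*r_!y(e)\in\PP(\E_f)$, and consider the counit
\[\epsilon\colon\iota_{0!}\iota_0^*\zeta\longrightarrow\zeta.\]
We compute in two ways the image of $\epsilon$ under $F=\hom(Lu,\iota_{f!}-)$.

First, $F$ is classified by the groupoidal system $\iota_f^*\omega_{Lu}$. Both $r^*$ and $(r\iota_0)^*$ are fully faithful, so $r_!$ inverts $\epsilon$ and the unit $y(e)\to\zeta$. By Lemma~\ref{lem:local}(2), $F(\epsilon)$ is an equivalence, and its target is the invertible object $\omega_{Lu}(e)$.

Second, the source of $\epsilon$ and its target $\zeta\simeq\iota_{1!}\iota_1^*\zeta$ are induced from local systems on fibres. Apply Lemma~\ref{lem:smooth}(1) to $p$ and to $p_f$. The pasting law then shows that $\beta_f$ is an equivalence at both objects, so
\[F(\epsilon)\simeq\hom(u,f_!R_f\epsilon).\]
The source of $R_f\epsilon$ vanishes at $1$. Its target is constant, by Observation~\ref{obs:arrow} and Lemma~\ref{lem:smooth}(1). At $0$, the map $R_f\epsilon$ is an equivalence. Therefore $R_f\epsilon$ is the map $M\otimes y(0)\to M\otimes y(1)$, where $M=R_b\iota_0^*\zeta$. As $u$ is atomic, $F(\epsilon)\simeq M\otimes\omega_u(f)$.

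Comparing the two computations, $M\otimes\omega_u(b)$ is invertible. Hence $M$ and $\omega_u(b)$ are invertible, and $\omega_u(f)$ is an equivalence.
\end{proof}

\subsection{Descent to the fibres}
From now on $\T=\spc$ and $\C\neq0$. The category $[1]$ is not Poincar\'e: its limit functor is evaluation at $1$, so $\omega_{[1]}(0)\simeq0$.

\begin{example}\label{ex:counter}
Let $\mathcal Z_n$ be the free category on an oriented cycle with $n$ edges. It is a finite $\infty$-category, and
\[(\mathcal Z_n)_*\xi\simeq\fib\Big(\bigoplus_{\text{vertices }x}\xi(x)\longrightarrow\bigoplus_{\text{edges }x\to x'}\xi(x)\Big).\]
There is exactly one path of each length ending at a given vertex $z$. For $\xi=y(z)$, the displayed map is therefore $\id-\mathrm{shift}$ on $\one[\mathbb N]$. The augmentation identifies its cofibre with $\one$, naturally in $z$. So $\mathcal Z_n$ is Poincar\'e, with constant classifying system $\Omega\one$.

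Let $p\colon\mathcal Z_2\to\mathcal Z_1$ send one edge to the identity and the other to the loop. This is the cocartesian unstraightening of the endofunctor of $[1]$ which is constant at $0$. That endofunctor has a right adjoint, the constant functor at $1$, so $p$ is bicartesian. Its source and target are Poincar\'e, while its only fibre is $[1]$.
\end{example}

To state a positive result, suppose that $\B$ has a conservative functor $d$ to the poset $\mathbb N$. For $c\in\B$, let $\mathcal U_c$ be the left closed subcategory of those $b$ with $d(b)<d(c)$, and put
\[S_c=w_{\B,\mathcal U_c}\otimes y(c),\qquad N_c=(\B,\partial\B)_*S_c.\]
Thus $S_c$ agrees with $y(c)$ at the objects equivalent to $c$ and vanishes elsewhere. Call $N\in\C$ \emph{faithful} if $M\otimes N\simeq0$ implies $M\simeq0$.

\begin{thm}\label{thm:fibres}
Let $(\B,\partial\B)$ be a twisted ambidextrous pair with a conservative functor $d\colon\B\to\mathbb N$.
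\begin{enumerate}
\item Suppose that every $N_c$ is faithful. If a smooth and proper family over $\B$ has twisted ambidextrous fibres and Poincar\'e total pair, then its fibres are Poincar\'e.
\item Suppose that $(\B,\partial\B)$ is Poincar\'e and $N_c\simeq0$ for some $c$. Then there is a bicartesian family with Poincar\'e total pair, all of whose fibres are $[0]$ or $[1]$, and whose fibre over $c$ is $[1]$.
\end{enumerate}
\end{thm}

For modules over a field every nonzero object is faithful. In that case exactly one of the two alternatives applies to each Poincar\'e pair admitting such a functor $d$.

\begin{proof}
For (1), by Lemma~\ref{lem:smooth}(3) and Theorem~\ref{thm:fibration}(3), it suffices to show that every $\omega_{w_c}$ is groupoidal. We use induction on $d(c)$. By Lemma~\ref{lem:local}(2), we must prove $R_c\xi\simeq0$ for each $\xi\in\PP(\E_c)$ with $r_!\xi\simeq0$.

We compute $R\iota_{c!}\xi$ by Proposition~\ref{prop:basechange}(3). If $b\in\mathcal U_c$, then $R_bT_f\xi\simeq0$ for all $f\colon b\to c$, by the inductive hypothesis and Lemma~\ref{lem:smooth}(2). So $R\iota_{c!}\xi$ vanishes on $\mathcal U_c$. If $b\notin\mathcal U_c$, every arrow $b\to c$ is invertible, so $\beta_c(\xi)$ is an equivalence at $b$. Tensoring $\beta_c(\xi)$ with $w_{\B,\mathcal U_c}$ therefore gives $R_c\xi\otimes S_c\simeq R\iota_{c!}\xi$. Hence
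\[R_c\xi\otimes N_c\simeq\hom(Lu,\iota_{c!}\xi).\]
The right side vanishes, because $\hom(Lu,\iota_{c!}-)$ has groupoidal classifying system. Since $N_c$ is faithful, $R_c\xi\simeq0$.

For (2), let $\mathcal V$ be the left closed subcategory spanned by $\mathcal U_c$ and the objects equivalent to $c$. Let $\E\subset\B\times[1]$ be the full subcategory on the objects $(b,0)$ with $b\in\mathcal V$ and $(b,1)$ with $b\notin\mathcal U_c$. Put $\partial_v\E=\emptyset$. The projection $p\colon\E\to\B$ has the stated fibres.

An arrow $b\to b'$ has a cocartesian lift from $(b,t)$ to $(b',t')$, where $t'$ is the least element of $\E_{b'}$ with $t'\geq t$. This element exists because $\mathcal U_c$ is left closed, and the lift is cocartesian because $\mathcal V$ is left closed. Dually, $p$ is cartesian.

The section $s$ which picks the largest element of each fibre is right adjoint to $p$. Hence $R=p_*\simeq s^*$ is linear, and the total pair is twisted ambidextrous. The natural map $s^*y(e)\to y(pe)$ is an equivalence unless $e\simeq(c,0)$, where its cofibre is $S_c$. As $N_c\simeq0$, applying $\hom(u,-)$ gives $\omega_{\E,\partial\E}\simeq p^*\omega_{\B,\partial\B}$.
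\end{proof}

We finish by checking the criterion on geometric bases. Let $(I,\partial I)$ be a finite poset with a left closed subposet. Counting the empty space as a sphere, assume that
\begin{itemize}
\item for $j\notin\partial I$, the space $|I_{>j}|$ is homotopy equivalent to a sphere;
\item for $j\in\partial I$, the space $|I_{>j}|$ is contractible and $|\partial I_{>j}|$ is homotopy equivalent to a sphere.
\end{itemize}
These conditions hold for the cubes indexing ads, and for all combinatorial manifolds in the sense of \cite[Def.~5.3.1]{BHKK}. The following result therefore contains Theorem~\ref{thm:D}.

\begin{cor}\label{cor:manifolds}
Let $X\colon I\to\spc$ take twisted ambidextrous values, and put $(\B,\partial\B)=(\int_IX,\int_{\partial I}X)$. Consider an essentially surjective, smooth and proper family over $\B$ with twisted ambidextrous fibres. Its total pair is Poincar\'e if and only if the base and the fibres are.
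\end{cor}
\begin{proof}
The base is twisted ambidextrous by \cite[Lem.~5.0.1]{BHKK}. The left fibration $\pi\colon\B\to I$, followed by a linear extension $I\to\mathbb N$, is conservative. By Theorems~\ref{thm:bicart} and~\ref{thm:fibres}, it suffices to show that $N_c$ is faithful for each $j\in I$ and $c\in X(j)$.

The weight $\one$ is parallel for $\pi$, so $\pi_*$ is computed fibrewise. Hence $\pi_*S_c$ is concentrated at $j$, with value $\omega_{X(j)}(c)$. It follows that
\[N_c\simeq\omega_{X(j)}(c)\otimes(I,\partial I)_*S_j.\]
The presheaf $S_j$ is the fibre of the map between the extensions by zero of $\one$ from $I_{\geq j}$ and from $I_{>j}$. Thus $I_*S_j\simeq\fib(\one\to\one^{|I_{>j}|})$. The same formula holds for $\partial I$ when $j\in\partial I$, and otherwise $S_j$ vanishes on $\partial I$. In both cases, the conditions on $I$ show that $(I,\partial I)_*S_j$ is a shift of $\one$.

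Finally, suppose $M\otimes\omega_{X(j)}(c)\simeq0$, and let $Z$ be the component of $c$ in $X(j)$. The linear functor $M\otimes Z_*(-)$ vanishes on representables, so $M\otimes Z_*\one\simeq0$. Since $\one$ is a retract of $Z_*\one$, we get $M\simeq0$.
\end{proof}

\end{document}
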